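# Instance-optimal prediction in Gaussian linear regression with unknown covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ridge regression, gradient descent, SGD and principal component regression are all rotation invariant. We ask whether one data-driven rule can match, on every instance, the best invariant algorithm chosen with full knowledge of that instance. For Gaussian regression with unknown covariance Σ and bounded signal-to-noise ratio, we determine exactly when it can. On the class log(tr Σ·|β|²/σ²) ≤ L, in arbitrary dimension, the regret can be made to vanish if and only if L = o(√n). An explicit rule attains this threshold. A second rule needs no tuning and no norm bound. It is within a factor O(log n) of every invariant algorithm that is linear in the responses, and this factor is optimal.

## 1. The problem and previous results

An instance is a triple $P=(\Sigma,\beta,\sigma)$ in any finite dimension $d$, with $\Sigma\ne0$ and $\sigma>0$. Put $N=n+1$ and draw independently
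$$x_i\sim\mathcal N(0,\Sigma),\qquad \varepsilon_i\sim\mathcal N(0,\sigma^2),\qquad y_i=\langle\beta,x_i\rangle+\varepsilon_i\qquad(i\le N).$$
A *rule* sees $x_1,\dots,x_N$ and $y_1,\dots,y_n$ and outputs $\hat y$. Its risk is
$$R(\hat y,P)=\mathbb E(\hat y-\langle\beta,x_N\rangle)^2 .$$
For $\hat y=\langle\hat\beta,x_N\rangle$, this is the usual excess risk $\mathbb E\|\hat\beta-\beta\|_\Sigma^2$.

Let $X$ be the $N\times d$ matrix with rows $x_i$, and let $K=XX^\top$. A rule is *invariant* if a common rotation of the $x_i$ leaves it unchanged. Equivalently, it sees $X$ only through $K$. A rule is *linear* if it is linear in $y_1,\dots,y_n$. Randomization is allowed. Define
$$R_*(P)=\inf_{\text{invariant}}R(\hat y,P)\ \le\ R_{\rm lin}(P)=\inf_{\text{invariant and linear}}R(\hat y,P).$$
The infima are taken separately for each $P$. The competitor thus knows $\sigma$, the spectrum of $\Sigma$, and the energy of $\beta$ in each eigenspace.

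Linear invariant rules include all spectral filters, such as ridge with either sign, gradient descent (GD) and principal component regression (PCR). They also include SGD started at zero, with any step schedule, momentum and number of epochs. General invariant rules further include cross-validated versions of these, partial least squares, and fully connected networks trained by GD from a Gaussian initialization.

**Question.** Can one rule, not knowing $P$, attain $R_*(P)$ on every instance?

The best previous results are the following.

* **Known covariance.** For $\Sigma=I$, Dicker [2] proved that adaptive ridge is asymptotically optimal among orthogonally equivariant estimators. He notes that whitening extends his results to known or consistently estimable $\Sigma$, and that a consistent estimate may not exist in high dimension. His result for unknown $\Sigma$ [3] concerns the much smaller class equivariant under all linear changes of basis.
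* **Comparisons up to constants.** Wu, Bartlett, Kakade, Lee and Yu [4] proved that GD dominates ridge but is incomparable with SGD. Kim, Fu, Bartlett, Lee and Wu [5] proved that oracle-tuned PCR dominates all monotone shrinkage filters. That class excludes SGD, negative ridge [9] and de-floored PCR [8].
* **Comparisons with constant one.** Lecoiu, Mukherjee and Sur [6] and Lu, Goodhill and Hu [7] give data-driven estimators that approach the best spectral filter for general $\Sigma$ when $d$ is proportional to $n$.

To our knowledge, for unknown $\Sigma$ the question was open even for $d\asymp n$ and bounded condition number.

## 2. Results

Define, with no restriction on $d$,
$$\mathcal P(b)=\{P:\beta^\top\Sigma\beta\le b\sigma^2\},\qquad \mathcal P(b,L)=\{P\in\mathcal P(b):\operatorname{tr}\Sigma\,|\beta|^2\le e^L\sigma^2\}.$$

Write $K=U\Lambda U^\top$ with $\lambda_1\ge\dots\ge\lambda_N$, choosing $U$ uniformly among the orthogonal matrices that do this. Note that $K$ includes the test point. Set
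$$u=U^\top e_N,\qquad a=U^\top(y_1,\dots,y_n,0)^\top,\qquad \hat v=|a|^2/N .$$

**The block rule.** Given $L$, put
$$m=\lceil (N/L^2)^{1/3}\rceil,\qquad \delta=(mN)^{-1/2},\qquad \kappa=e^{-2L}(\lambda_1-\lambda_N).$$
Sort the indices into bins by the value of $\lfloor\delta^{-1}\log(1+(\lambda_i-\lambda_N)/\kappa)\rfloor$. Cut each bin into *blocks* of $m$ consecutive indices, the last possibly shorter. With a subscript $B$ denoting restriction to a block, output
$$\hat y_L=-\frac{\sum_B g_B\langle u_B,a_B\rangle}{\sum_B g_B|u_B|^2},\qquad g_B=\frac{N|u_B|^2}{|a_B|^2+\hat v}.$$

**Theorem 1.** For each $b>0$ there are $c,C,N_0>0$ such that the following hold for $N\ge N_0$ and $\log N\le L\le\sqrt N$.

(a) For every $P\in\mathcal P(b,L)$,
$$R(\hat y_L,P)\le R_*(P)+C\sigma^2(L/\sqrt N)^{2/3}.$$

(b) For every rule $\hat y$, invariant or not, some $P\in\mathcal P(b,L)$ with $\sigma=1$ has
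$$R(\hat y,P)\ge R_{\rm lin}(P)+cL/\sqrt N .$$

The classes increase with $L$. Hence, for any sequence $L_n\geq 0$,
$$\inf_{\hat y}\sup_{P\in\mathcal P(b,L_n)}\frac{R(\hat y,P)-R_*(P)}{\sigma^2}\to0\quad\Longleftrightarrow\quad L_n=o(\sqrt n).$$
The single choice $L=\log^2N$ covers all instances with polynomially bounded $\operatorname{tr}\Sigma\,|\beta|^2/\sigma^2$.

Averaging any rule over rotations and applying Jensen's inequality shows that its mean risk on the rotation orbit of $P$ is at least $R_*(P)$. So, up to the error in (a), $\hat y_L$ is Bayes among *all* rules for *every* rotation-invariant prior on $\mathcal P(b,L)$. It is likewise minimax over every rotation-invariant subclass.

**The threshold rule.** Let $\operatorname{soft}_t(z)=\operatorname{sign}(z)(|z|-t)_+$ act coordinatewise, and output
$$\hat y_{\rm th}=\langle u,\operatorname{soft}_t(a)\rangle,\qquad t=10\sqrt{\hat v\log N}.$$

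**Theorem 2.** For each $b>0$ there are $c,C,N_0>0$ such that the following hold for $N\ge N_0$.

(a) For every $P\in\mathcal P(b)$,
$$R(\hat y_{\rm th},P)\le C\big(R_{\rm lin}(P)\log N+\sigma^2N^{-2}\big).$$

(b) For every rule $\hat y$, some $P\in\mathcal P(b)$ has $R(\hat y,P)\ge c\,(R_{\rm lin}(P)+\sigma^2/N)\log N$.

**Example.** Take the instance of [4] with $d\ge n^2$, $\Sigma=\operatorname{diag}(n^{-0.9},1/d,\dots,1/d)$, $\beta=n^{0.45}e_1$ and $\sigma=1$. There SGD has risk $O(\log n/n)$, so $\hat y_{\rm th}$ has risk $O(\log^2n/n)$.

In contrast, every filter with shrinkage factors in $[0,1]$, including PCR, has risk at least $(1+2n^{0.1})^{-2}$. Indeed, its relative bias in the first coordinate is at least $(1+z^\top K'^{-1}z)^{-1}$, where $z$ is the first training column and $K'$ is the Gram matrix of the other columns. Apply Jensen's inequality with $\mathbb E\,z^\top K'^{-1}z\le2n^{0.1}$.

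**Scope.** We use Gaussian design and noise throughout, whereas [4–7] allow more general distributions. Our predictions are nonlinear in $x_N$. Theorem 1 locates the threshold exactly, but leaves the exponent of $L/\sqrt N$ between $2/3$ and $1$.

**Related ideas.** Gurdogan and Shkolnik [1] correct PCA for a quadratic optimization problem by adjoining the target vector to the sample principal subspace. The overlaps between sample and population eigenvectors cannot be estimated. Their loss, however, needs only rotation-invariant quadratic functions of the overlaps, and these can be estimated after subtracting the bulk eigenvalue level.

Their correction suggested our question, and our block rule resembles it. We adjoin the test point, subtract the bulk level $\lambda_N$, and estimate only the energy in each block. In fact $y_N-\hat y_L=\langle w,y\rangle$, where $w$ solves their minimum-variance problem with covariance $U\operatorname{diag}(1/g)U^\top$ and constraint $\langle w,e_N\rangle=1$. The main new step is Proposition 5, which shows that even an oracle gains little from directions within blocks.

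We also borrow the competitive benchmark from [10], the inclusion of the test point from [11], and block shrinkage and thresholding from [12, 13].

**Conventions.** We scale to $\sigma=1$. By rotating and deleting null directions, we take $\Sigma$ diagonal and positive with nonincreasing entries. Constants depend only on $b$, and $N$ is large. Put $v=\operatorname{Var}y_1\in[1,1+b]$. Matrix norms are operator norms.

## 3. Reduction to a sequence model

Put
$$\theta=U^\top X\beta,\qquad \eta=U^\top\varepsilon,\qquad \xi=\theta+\eta,\qquad v^*=|\xi|^2/N.$$
Then $y_N=\langle u,\xi\rangle$, $\varepsilon_N=\langle u,\eta\rangle$, $a=\xi-y_Nu$ and $\hat v\le v^*$.

**Lemma 3.** The variables $U$, $U^\top X$ and $\eta$ are independent, $U$ is Haar distributed, and $\eta\sim\mathcal N(0,I_N)$. Moreover, $\mathbb E[\xi\xi^\top\mid\Lambda]$ is diagonal, with entries $c_i=1+\mathbb E[\theta_i^2\mid\Lambda]$.

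*Proof.* For fixed $O\in O(N)$, the pair $(OX,OU)$ has the law of $(X,U)$ and the same value of $U^\top X$. So $U$ is Haar given $U^\top X$. The noise $\varepsilon$ is independent of $(X,U)$, which gives the claims about $\eta$. Changing the sign of one column of $U$ preserves the law of $(X,U)$, so the off-diagonal moments vanish. ∎

In particular, $u$ is uniform on the sphere and independent of $(\Lambda,\theta,\eta)$.

**Lemma 4.** Let $\mathcal S=\mathcal S(\Lambda)$ be any set of at most $N/16$ indices. Then
$$\frac1{2N}\,\mathbb E\sum_i\min(\theta_i^2,1)\ \le\ R_{\rm lin}\ \le\ \frac2N\,\mathbb E\big(|\mathcal S|+|\theta_{\mathcal S^c}|^2\big).$$

*Proof.* The residuals $y_N-\hat y$ of linear invariant rules are exactly the variables $\langle w,\xi\rangle$ with $\langle w,u\rangle=1$, where $w$ depends on $(\Lambda,U)$ and independent randomness. The conditional mean square is $\sum c_iw_i^2$. Minimizing over $w$ gives
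$$1+R_{\rm lin}=\mathbb E\Big(\sum_i u_i^2/c_i\Big)^{-1}.$$
By Jensen's inequality in $u$ and $(1-x)^{-1}\ge1+x$, we get $R_{\rm lin}\ge N^{-1}\mathbb E\sum_i(c_i-1)/c_i$. The lower bound follows from $(c_i-1)/c_i\ge\frac12\mathbb E[\min(\theta_i^2,1)\mid\Lambda]$.

For the upper bound take $w=u_{\mathcal S^c}/|u_{\mathcal S^c}|^2$. Given $\Lambda$, the direction and length of $u_{\mathcal S^c}$ are independent, and its squared length has a beta law. Hence
$$1+R_{\rm lin}\le\mathbb E\Big[\Big(1+\frac{|\theta_{\mathcal S^c}|^2}{N-|\mathcal S|}\Big)\frac{N-2}{N-|\mathcal S|-2}\Big],$$
which gives the claim. ∎

## 4. Approximate rotation invariance within blocks

Define
$$s=\mathbb E[\eta\mid\Lambda,\xi],\qquad \omega_{ij}=s_i\xi_j-s_j\xi_i=\mathbb E[\eta_i\theta_j-\eta_j\theta_i\mid\Lambda,\xi].$$
Up to sign, $\omega_{ij}$ is the score of the law of $\xi$ given $\Lambda$ for rotations in the $(i,j)$ plane. Let $m_B$ be the size of block $B$.

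**Proposition 5.** Under the hypotheses of Theorem 1(a),
$$\mathbb E\sum_B\frac1{m_B}\sum_{i<j\in B}\omega_{ij}^2\le C(1+m\delta NL).$$

We construct a motion of $X$ that fixes $K$ and nearly rotates $\theta$. Integrating by parts along it gives a bound on $\omega_{ij}$ that telescopes along the spectrum.

In this section, $V\lesssim c$ means $\|V\|_{L^p}\le C_p\,c$ for each fixed $p$ and large $N$. Only finitely many $p$ are used.

### 4.1 Column groups

Suppose first that $d\ge8N$. Split the columns, in order, into groups $X_0,\dots,X_G$ of sizes $d_0\in[4N,8N)$ and $d_1=\dots=d_G=4N$. Let $\Sigma_k,\beta_k$ be the corresponding parts of $\Sigma,\beta$, and let $\nu_k$ be the smallest diagonal entry of $\Sigma_k$. Define
$$K_k=X_kX_k^\top,\qquad S_k=X_k\Sigma_k^{-1}X_k^\top,\qquad f_k=X_k\beta_k,$$
$$\nu^2=\sum_k\nu_k^2,\qquad w_k=\nu_k^2/\nu^2,\qquad \alpha_k=(d_k-N-1)/2,$$
$$\Gamma_k=\tfrac14(K_k^{-1}S_k+S_kK_k^{-1})-\alpha_kK_k^{-1},\qquad \Gamma=\sum_kw_k\Gamma_k .$$
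With $\tau_0=\sum_{k\ge1}\operatorname{tr}\Sigma_k$, put
$$\tau=\min(\tau_0,\lambda_N)-N\nu,\qquad Y=\sum_{k\ge1}K_k-\tau I .$$

If $d<8N$, take $G=0$, $X_0=X$, $\tau=0$ and $Y=\Gamma=0$. In that case, omit below every term containing $K_k^{-1}$ or $\det K_k$.

Each $S_k$ is a standard Wishart matrix. The usual Gaussian singular-value bounds [14] give $\|S_k\|\lesssim N$, and $\|S_k^{-1}\|\lesssim1/N$ when $d_k\ge4N$. Since $K_k\succeq\nu_kS_k$,
$$\|K_k^{-1}\|\lesssim\frac1{N\nu_k},\qquad \gamma_k:=\|K_k^{-1}\|(\|S_k\|+\alpha_k)\lesssim\frac1{\nu_k}.\tag{1}$$
We claim that also
$$\|Y\|\lesssim N\nu,\qquad \|\Gamma\|\lesssim1/\nu.\tag{2}$$

To prove this, let $M_k$ be independent centered symmetric matrices whose laws are invariant under orthogonal conjugation, with $\|M_k\|\lesssim t_k$. Then
$$\Big\|\sum_kM_k\Big\|\lesssim\Big(\sum_kt_k^2\Big)^{1/2}.\tag{3}$$
Indeed, condition on the spectra. For a fixed unit vector $z$, concentration on the sphere shows that $z^\top M_kz-\operatorname{tr}M_k/N$ is centered and subgaussian with variance proxy $C\|M_k\|^2/N$. A union bound over a $1/4$-net of size $9^N$ bounds the traceless part of the sum, in conditional $L^p$, by $C_p(\sum\|M_k\|^2)^{1/2}$. The Marcinkiewicz–Zygmund inequality handles the scalar $\sum\operatorname{tr}M_k/N$. Minkowski's inequality then gives (3).

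For $k\ge1$ we have $\|K_k\|\le\nu_{k-1}\|S_k\|$. So (3) gives $\|\sum_{k\ge1}K_k-\tau_0I\|\lesssim N\nu$. This norm also bounds $(\tau_0-\lambda_N)_+$, because $K\succeq\sum_{k\ge1}K_k$. The bound on $Y$ follows.

The field $X_k\mapsto K_k^{-1}X_k$ has divergence $2\alpha_k\operatorname{tr}K_k^{-1}$. Gaussian integration by parts therefore gives $\mathbb E\operatorname{tr}\Gamma_k=0$, and conjugation invariance gives $\mathbb E\Gamma_k=0$. Now (1) and (3) give $\|\Gamma\|\lesssim(\sum w_k^2/\nu_k^2)^{1/2}=1/\nu$. This proves (2).

### 4.2 A vector field that preserves $K$

Condition on $(K,U)$ and use the columns of $U$ as coordinates in $\mathbb R^N$. Thus $K=\Lambda$ and $X\beta=\theta$. The norms estimated above are unaffected. By Lemma 3, the resulting conditional expectations depend only on $\Lambda$.

Put $D=\Lambda-\tau I$, with entries $D_i\ge\lambda_i-\lambda_N$. Fix $i<j$ with $D_j>0$. Positive eigenvalues of $K$ are almost surely simple, so $D_i>D_j$. Define
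$$h=h_{ij}=\frac{D_i-D_j}{D_i+D_j},\qquad \Omega=e_ie_j^\top-e_je_i^\top,\qquad H=h(e_ie_j^\top+e_je_i^\top).$$
This choice of $h$ gives
$$[\Omega,D]+HD+DH=0.\tag{4}$$

Hold $\Omega,H,\tau$ fixed and put $\Delta=HY+YH$. Define a vector field $W$ by
$$WX_k=(\Omega+A_k)X_k,\qquad A_k=\mathbf 1_{k=0}H+\tfrac12w_k\Delta K_k^{-1},$$
and write $WF$ for the derivative of $F$ along it. Then
$$WK_k=[\Omega,K_k]+\mathbf 1_{k=0}(HK_0+K_0H)+w_k\Delta .\tag{5}$$
On $\{K=\Lambda\}$ we have $K_0+Y=D$. Summing (5) and using (4) gives $WK=0$ there. Also
$$W\theta=\Omega\theta+\rho,\qquad \rho=\sum_kA_kf_k .$$

Define $Q=W\sum_k(\frac12\operatorname{tr}S_k-\alpha_k\log\det K_k)$. We have $\frac12W\operatorname{tr}S_k=\operatorname{tr}(A_kS_k)$ and $W\log\det K_k=w_k\operatorname{tr}(\Delta K_k^{-1})$. Therefore
$$Q=\operatorname{tr}(H\Phi),\qquad \Phi=S_0+Y\Gamma+\Gamma Y.$$
The matrix $\Phi$ does not depend on $(i,j)$, and $\|\Phi\|\lesssim N$ by (2).

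**Lemma 6.** If $F=Q$, or if $F$ is a smooth function of $X$, then
$$\mathbb E[WF\mid\Lambda]=\mathbb E[FQ\mid\Lambda].$$

*Proof.* Let $\bar F(K_0,\dots,K_G)$ be the average of $F\exp(-\frac12\sum\operatorname{tr}S_k)$ over the right rotations $X_k\mapsto X_kO_k$. The $A_k$ depend only on the Gram matrices, so $W$ commutes with this averaging.

If $G=0$, the set $\{K=\Lambda\}$ is a single orbit, and $W$ preserves it. Hence $W\bar F=0$, which is the claim.

Let $G\ge1$. Up to a constant, Lebesgue measure in $X_k$ is $\det(K_k)^{\alpha_k}dK_k$ times the invariant probability on the orbit. Thus $\mathbb E[F\mid\Lambda]$ is proportional to
$$\int_{\mathcal C}\bar F\prod_{k=0}^G\det(K_k)^{\alpha_k}\,dK_1\cdots dK_G .$$
Here $K_0=\Lambda-\sum_{k\ge1}K_k$, and $\mathcal C$ is the bounded convex set on which all $K_k\succ0$.

By (5), $W$ acts on $\mathcal C$ as an affine field. Its divergence is zero. Indeed, on symmetric matrices, $M\mapsto[\Omega,M]$ has trace zero, and $M\mapsto HM+MH$ has trace $(N+1)\operatorname{tr}H=0$.

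Near the boundary, $\bar F$ and $W\bar F$ grow at most quadratically in $\max_k\|K_k^{-1}\|$, while $\alpha_k\ge N$. So the divergence theorem has no boundary term, and
$$\int_{\mathcal C}W\Big(\bar F\prod_k\det(K_k)^{\alpha_k}\Big)=0.$$
Expanding the derivative proves the lemma. ∎

### 4.3 A telescoping bound

Let $F$ be a smooth, compactly supported function of $\xi$. Integrate by parts in $\eta$, use $\Omega\theta=W\theta-\rho$, and apply Lemma 6 for fixed $\eta$:
$$\mathbb E[F\langle\eta,\Omega\theta\rangle\mid\Lambda]=\mathbb E[\langle\nabla F,\Omega\theta\rangle\mid\Lambda]=\mathbb E[F\,(Q-\langle\rho,\eta\rangle)\mid\Lambda].$$
Hence $\omega_{ij}=\mathbb E[Q-\langle\rho,\eta\rangle\mid\Lambda,\xi]$. Jensen's inequality, independence of $\eta$, and Lemma 6 with $F=Q$ give
$$\mathbb E[\omega_{ij}^2\mid\Lambda]\le\mathbb E[Q^2+|\rho|^2\mid\Lambda]=\mathbb E[WQ+|\rho|^2\mid\Lambda].\tag{6}$$

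Split $W=W_0+W_1$, where $W_0X_k=\Omega X_k$ and $W_1X_k=A_kX_k$. Since $W_0\Phi=[\Omega,\Phi]$,
$$W_0Q=2h(\Phi_{jj}-\Phi_{ii}).$$

Next, $\|A_k\|\le h\chi_k$, where by (1) and (2)
$$\chi_k=\mathbf 1_{k=0}+w_k\|Y\|\|K_k^{-1}\|\lesssim\mathbf 1_{k=0}+\nu_k/\nu .$$
We also have
$$W_1S_k=A_kS_k+S_kA_k^\top,\qquad W_1K_k^{-1}=-K_k^{-1}A_k-A_k^\top K_k^{-1},\qquad W_1Y=(1-w_0)\Delta .$$
It follows that $|W_1Q|\le2h\|W_1\Phi\|\le Ch^2\Theta$, where
$$\Theta=\chi_0\|S_0\|+\|Y\|\|\Gamma\|+\|Y\|\sum_kw_k\chi_k\gamma_k\lesssim N.$$
Here we used $\sum w_k\chi_k\gamma_k\lesssim w_0/\nu_0+1/\nu\le2/\nu$.

Finally, $|\rho|\le h\sum\chi_k|f_k|$. Since $|f_k|\lesssim(N\beta_k^\top\Sigma_k\beta_k)^{1/2}$, Cauchy–Schwarz gives $\sum\chi_k|f_k|\lesssim\sqrt N$.

Neither $\Theta$ nor $\sum\chi_k|f_k|$ depends on $(i,j)$. Put $\phi_i=\mathbb E[\Phi_{ii}\mid\Lambda]$. By (6), there is a single $\zeta=\zeta(\Lambda)\ge0$ with $\mathbb E\zeta\le C$ such that $|\phi_i|\le N\zeta$ and
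$$\mathbb E[\omega_{ij}^2\mid\Lambda]\le2h_{ij}(\phi_j-\phi_i)+2N\zeta h_{ij}^2.$$
Set $\psi_i=N\zeta\log D_i-2\phi_i$. Since $2h_{ij}\le\log(D_i/D_j)$,
$$0\le\mathbb E[\omega_{ij}^2\mid\Lambda]\le h_{ij}(\psi_i-\psi_j).\tag{7}$$
In particular, $\psi_i$ is nonincreasing in $i$.

### 4.4 Proof of Proposition 5

Call a block *high* if its first index $i$ has $D_i\ge\kappa$, and *low* otherwise.

**High blocks.** Let $i$ and $j$ be the first and last indices of a high block. They lie in one bin, so
$$D_i-D_j\le(e^\delta-1)(D_j+\kappa)\le2\delta(D_i+D_j).$$
Thus $h\le2\delta$ for every pair in the block, and $D_j\ge\kappa/2$.

The high blocks fill an initial segment $1,\dots,i_*$, and $D_1/D_{i_*}\le1+2e^{2L}$. By (7) and the monotonicity of $\psi$, their contribution given $\Lambda$ is at most
$$m\delta(\psi_1-\psi_{i_*})\le Cm\delta N\zeta L .$$

**Low blocks.** Let $\Pi$ project onto their coordinates. By Jensen's inequality, $\mathbb E[\omega_{ij}^2\mid\Lambda]\le\mathbb E[\theta_i^2+\theta_j^2\mid\Lambda]$. So these blocks contribute at most $\mathbb E|\Pi\theta|^2$.

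Since $K_0=D-Y$, we have $|\Pi f_0|^2\le(\kappa+\|Y\|)|\beta|^2$. If $G=0$, this reads $|\Pi\theta|^2\le\kappa|\beta|^2$. If $G\ge1$ and $\Pi\ne0$, then $N\nu\le D_N<\kappa$, and so
$$|\Pi\theta|^2\le2\kappa\Big[|\beta|^2+\frac{\|Y\||\beta|^2+|\sum_{k\ge1}f_k|^2}{N\nu}\Big].$$
The bracket is $\lesssim|\beta|^2$, by (2) and $|\sum_{k\ge1}f_k|^2\lesssim N\nu_0|\beta|^2$. Also $\kappa\le e^{-2L}\operatorname{tr}K\lesssim e^{-2L}N\operatorname{tr}\Sigma$. In both cases $\mathbb E|\Pi\theta|^2\le CNe^{-L}\le C$. ∎

## 5. Proof of Theorem 1(a)

The number of blocks is at most $N$, and at most $J:=N/m+4L/\delta$. Put $Z=\sum_Bg_B|u_B|^2$. By Cauchy–Schwarz,
$$Z\ge\frac{N\big(\sum_B|u_B|^2\big)^2}{\sum_B(|a_B|^2+\hat v)}\ge\frac1{2\hat v}\ge\frac1{2v^*}.$$

Let $\mathcal D$ be generated by $(\Lambda,U,y_1,\dots,y_n)$. The best invariant rule is $\mathbb E[y_N\mid\mathcal D]$, and $\varepsilon_N$ is independent of $\mathcal D$. Hence
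$$R(\hat y_L)-R_*=\big\|\mathbb E[y_N-\hat y_L-\varepsilon_N/Z\mid\mathcal D]\big\|_{L^2}^2.$$

Put $\hat\xi_B=\xi_B/|\xi_B|$. Let a superscript $\perp$ denote removal of the component along $\hat\xi_B$ in each block. Define
$$T_B=\langle\eta_B,\hat\xi_B\rangle,\qquad g_B^*=\frac{N|u_B|^2}{|\xi_B|^2+v^*}.$$
From $a=\xi-y_Nu$ we obtain $Z(y_N-\hat y_L)-\varepsilon_N=E_1+E_2-\langle u,\eta^\perp\rangle$, where
$$E_1=\sum_B(g_B-g_B^*)\langle u_B,\xi_B\rangle,\qquad E_2=\sum_B(g_B^*|\xi_B|-T_B)\langle u_B,\hat\xi_B\rangle .$$
Conditioning first on $(\Lambda,\xi,U)$ replaces $\eta^\perp$ by $s^\perp$. Therefore
$$R(\hat y_L)-R_*\le12\,\mathbb E\big[(v^*)^2(E_1^2+E_2^2+\langle u,s^\perp\rangle^2)\big].\tag{8}$$

**Moment notation.** The variable $M=1+|y_N|+v^*+1/\hat v$ has bounded moments of each fixed order, because $y\sim\mathcal N(0,vI_N)$. For $t_B$ determined by $(\Lambda,\theta)$, write $V_B=O(t_B)$ if $|V_B|\le t_BM^C\Xi_B$, where each moment of $\Xi_B$ given $(\Lambda,\theta)$ is bounded by a constant.

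Such bounds can be added and multiplied. If $\sum_Bt_B\le\bar t$ surely, then Hölder's and Minkowski's inequalities give $\|\sum_BV_B\|_{L^2}\le C\bar t$.

Fix a block and put $r=(m_B+|\theta_B|^2)^{1/2}$. Gaussian and spherical moment bounds give
$$|\xi_B|=r+O(1),\qquad\langle\eta_B,\xi_B\rangle=m_B+O(r),$$
$$N|u_B|^2=m_B+O(\sqrt{m_B}),\qquad\langle u_B,\hat\xi_B\rangle=O(N^{-1/2}).$$
These four bounds need no factor of $M$.

Let $q=(|a_B|^2+\hat v)^{1/2}$ and $q^*=(|\xi_B|^2+v^*)^{1/2}$. By the triangle inequality,
$$|q-q^*|\le|y_N|(|u_B|^2+1/N)^{1/2}=O(\sqrt{m_B/N}).$$
Both $q$ and $q^*$ equal $r+O(1)$ and are at least $\hat v^{1/2}$. So both reciprocals are $O(1/r)$.

**The term $E_1$.** Each summand is
$$O(m_B)\cdot O(\sqrt{m_B/N}\,r^{-3})\cdot O(r/\sqrt N)=O(\sqrt{m_B}/N).$$
Since $\sum_B\sqrt{m_B}\le\sqrt{JN}$, we get $\mathbb E(v^*E_1)^2\le CJ/N$.

**The term $E_2$.** The estimates above give $g_B^*|\xi_B|=m_B/r+O(1)$. Using $|T_B|\le|\eta_B|$,
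$$rT_B-m_B=T_B(r-|\xi_B|)+\langle\eta_B,\xi_B\rangle-m_B=O(r).$$
So each summand of $E_2$ is $O(N^{-1/2})$.

Replacing one $u_B$ by $-u_B$ preserves the joint law and changes only the sign of that summand. The cross terms therefore vanish, and $\mathbb E(v^*E_2)^2\le CJ/N$.

**The last term.** Since $u$ is independent of $(\Lambda,\xi)$ and $\mathbb P(v^*>2v)\le e^{-cN}$,
$$\mathbb E(v^*\langle u,s^\perp\rangle)^2\le C(1+\mathbb E|s^\perp|^2)/N.$$
Lagrange's identity gives $|s_B^\perp|^2|\xi_B|^2=\sum_{i<j\in B}\omega_{ij}^2$. Hence
$$|s_B^\perp|^2\le\frac2{m_B}\sum_{i<j\in B}\omega_{ij}^2+\frac2{m_B}|s_B|^2(\sqrt{m_B}-|\xi_B|)_+^2 .$$
The second term has bounded mean given $\Lambda$. To see this, replace $|s_B|^2$ by $|\eta_B|^2$ using Jensen's inequality, and note that $(\sqrt{m_B}-|\xi_B|)_+\le\big|r-|\xi_B|\big|$. Proposition 5 now gives $\mathbb E|s^\perp|^2\le C(J+m\delta NL)$.

Substituting the three bounds into (8),
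$$R(\hat y_L)-R_*\le C\Big(\frac1m+\frac L{N\delta}+m\delta L\Big)\le C(L^2/N)^{1/3}.\qquad∎$$

## 6. Proof of Theorem 2(a)

Put $t^*=10\sqrt{v^*\log N}$, $\mathcal A=\{i:|\theta_i|>1\}$ and $\Psi=\sum_i\min(\theta_i^2,1)\ge|\mathcal A|$. Consider the events
$$\mathcal G_1=\{\tfrac12\le v^*\le2v,\ \|\eta\|_\infty\le4\sqrt{\log N}\},\qquad \mathcal G_2=\{\hat v\ge\tfrac12,\ |y_N|\,\|u\|_\infty\le1\}.$$
Their intersection fails with probability at most $CN^{-7}$. Since $|\hat y_{\rm th}|\le|a|$, Cauchy–Schwarz shows that this failure contributes at most $CN^{-2}$ to the risk.

Write the error as
$$\langle u,\operatorname{soft}_{t^*}(\xi)-\theta\rangle+\langle u,\operatorname{soft}_t(a)-\operatorname{soft}_{t^*}(\xi)\rangle .$$

On $\mathcal G_1$, the vector $\operatorname{soft}_{t^*}(\xi)$ vanishes outside $\mathcal A$. So $|\operatorname{soft}_{t^*}(\xi)-\theta|^2\le C\Psi\log N$. As $u$ is independent of $(\theta,\eta)$, the first term contributes at most $C\,\mathbb E\Psi\log N/N$.

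On $\mathcal G_1\cap\mathcal G_2$, the vector $\operatorname{soft}_t(a)$ also vanishes outside $\mathcal A$. Moreover $|t-t^*|\le10|y_N|\sqrt{\log N/N}$. So the second term is at most
$$\sum_{i\in\mathcal A}|u_i|(|y_Nu_i|+|t-t^*|)\le C|y_N||u_{\mathcal A}|\sqrt{\log N}$$
in absolute value. Averaging over $u$ gives $\mathbb E_u[y_N^2|u_{\mathcal A}|^2]\le3v^*|\mathcal A|/N$. This term therefore also contributes at most $C\,\mathbb E\Psi\log N/N$.

Finally, $\mathbb E\Psi\le2NR_{\rm lin}$ by Lemma 4. ∎

## 7. Lower bounds

### 7.1 A sparse prior

Let $d\le N/16$ and $\Sigma=\operatorname{diag}(\mu_1,\dots,\mu_d)$, possibly random and now not necessarily ordered. The columns of $X$ are $\sqrt{\mu_l}\,z_l$, with independent standard Gaussian $z_l\in\mathbb R^N$.

Independently of $\mu$, let the coefficients $\vartheta_l=\sqrt{\mu_l}\,\beta_l$ be i.i.d. Each equals $\pm\alpha/\sqrt N$ with probability $p/2$ for each sign, and $0$ otherwise. Write $\mathbf E$ for expectation including the prior.

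Suppose $4\alpha^2\le N$ and $p\le e^{-2\alpha^2}/4$. Then every rule satisfies
$$\mathbf E\,R\ge\frac{pd\alpha^2}{2N}.\tag{9}$$

To prove this, reveal $\mu$. The Bayes risk is then the sum of the mean posterior variances of the $\vartheta_l$. For a given $l$, also reveal the other coefficients. Let $\mathcal L$ be the likelihood ratio of $\vartheta_l\neq0$ against $\vartheta_l=0$. Under the latter hypothesis,
$$\mathbb E_0\mathcal L^2\le(1-2\alpha^2/N)^{-n/2}\le e^{2\alpha^2}.$$
The posterior mean has magnitude at most $(\alpha/\sqrt N)\,p\mathcal L/(1-p+p\mathcal L)$. Its mean square is thus at most $\alpha^2p^2e^{2\alpha^2}/(N(1-p))\le p\alpha^2/(2N)$. Subtracting from the prior variance $p\alpha^2/N$ proves (9).

Now let $\mathcal S_l\subset\{1,\dots,d\}$ depend only on $(\Lambda,\mu)$, and let $U_i$ be the columns of $U$. Apply Lemma 4 to the union of the $\mathcal S_l$ with $\vartheta_l\ne0$. The random signs cancel the cross terms, so
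$$\mathbf E\,R_{\rm lin}\le\frac{2p}N\sum_{l=1}^d\mathbf E\Big[|\mathcal S_l|+\frac{\alpha^2}N\sum_{i\notin\mathcal S_l}\langle U_i,z_l\rangle^2\Big].\tag{10}$$

### 7.2 Proof of Theorem 2(b)

Take $d=\lfloor\sqrt N\rfloor$, $p=1/d$, $\alpha^2=\frac18\log N$, $\mu_l=\varrho^l$ and $\mathcal S_l=\{l\}$. All these instances lie in $\mathcal P(b)$.

As $\varrho\to0$, the top $l$-dimensional eigenspace of $K$ converges to the span of $z_1,\dots,z_l$. By dominated convergence, $\mathbf E\sum_{i\ne l}\langle U_i,z_l\rangle^2\to l-1$.

For small $\varrho$, (10) therefore gives $\mathbf E\,R_{\rm lin}\le3/N$, while (9) gives $\mathbf E\,R\ge\log N/(16N)$. So some instance has $R\ge\frac1{64}(R_{\rm lin}+1/N)\log N$. ∎

### 7.3 Proof of Theorem 1(b)

We need eigenvectors to remain identifiable at relative eigenvalue spacing $N^{-1/2}$. Put $\epsilon=1/112$.

**Lemma 7.** There is an absolute constant $q$ with the following property for large $N$. Let $\ell\ge1$ and $d\le\min(\epsilon N,\ell\sqrt N)$, and let the $\log\mu_l$ be i.i.d. uniform on $[-\ell,0]$. Then there are sets $\mathcal S_l(\Lambda,\mu)\subset\{1,\dots,d\}$ with
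$$\mathbf E|\mathcal S_l|\le q,\qquad \mathbf E\sum_{i\notin\mathcal S_l}\langle U_i,z_l\rangle^2\le N/16 .$$

*Proof.* Fix $l$. Let $\lambda_i'$ be the eigenvalues of $K'=K-\mu_lz_lz_l^\top$. Let $\zeta_i$ be the coordinates of $z_l$ in an eigenbasis of $K'$. They are i.i.d. standard Gaussian and independent of $(K',\mu)$. A number $\lambda>0$ outside the spectrum of $K'$ is an eigenvalue of $K$ exactly when
$$\mu_lT(\lambda)=\lambda,\qquad T(\lambda)=\sum_i\frac{\zeta_i^2\lambda}{\lambda-\lambda_i'}.\tag{11}$$
On $I=[Ne^{-\ell},N]$, define the probability measure $\pi(d\lambda)=d\lambda/(\ell\lambda)$ and the function $t(\lambda)=N-(d/\ell)\log(N/\lambda)$.

*Step 1: $T$ is usually close to $t$.* We show that, for an absolute constant $q_0$,
$$\mathbf E\,\pi\{|T-t|>q_0\sqrt N\}\le\epsilon .\tag{12}$$
With $\varphi(x)=(1-e^{-x})^{-1}-\mathbf 1_{x>0}$, write
$$T(\lambda)=\sum_i\zeta_i^2\mathbf 1_{\lambda_i'<\lambda}+\sum_{\lambda_i'>0}\zeta_i^2\,\varphi(\log\lambda-\log\lambda_i').$$

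Given $K'$, the first sum has mean $N-\#\{i:\lambda_i'\ge\lambda\}$ and variance at most $2N$. Except with probability $e^{-cN}$, the singular values of $(z_j)_{j\ne l}$ lie in $[\sqrt N/2,2\sqrt N]$. The count then lies between
$$\#\{j\ne l:\mu_j\ge4\lambda/N\}\quad\text{and}\quad\#\{j\ne l:\mu_j\ge\lambda/(4N)\}.$$
These are binomial variables with variance at most $N$ and mean within $C\sqrt N$ of $(d/\ell)\log(N/\lambda)$. By Chebyshev's inequality, for large $q_0$ the first sum is within $q_0\sqrt N/2$ of $t(\lambda)$ with probability at least $1-\epsilon/2$.

For the second sum we use Boole's identity: for positive weights $w_i$, the set $\{x:|\sum w_i/(x-x_i)|>s\}$ has Lebesgue measure $2\sum w_i/s$. Note that $\varphi(x)-1/x$ is bounded on $[-2,2]$, and $|\varphi(x)|\le2e^{-|x|}$ for $|x|\ge1$.

For $x\in[j,j+1)$, apply Boole's identity to the points $x_i=\log\lambda'_i$ lying in $[j-1,j+2)$. The remainder is at most $C\sum\zeta_i^2e^{-|x-x_i|}$, and we apply Markov's inequality to it. Summing over integers $j$, the second sum exceeds $s$ in absolute value on a set of expected $\pi$-measure at most $Cd/(\ell s)\le C\sqrt N/s$. This proves (12).

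*Step 2: averaging over $\mu_l$.* This step uses spectral averaging, as in [15]. Let
$$\mathcal G=\{\lambda\in I:\ |T(\lambda)-t(\lambda)|\le q_0\sqrt N,\ \ e^{-\ell}\le\lambda/T(\lambda)\le1\}.$$
This set does not depend on $\mu_l$. The first condition implies $T/N\in[1-2\epsilon,1+\epsilon]$. The second then excludes $\pi$-measure at most $4\epsilon$, so $\mathbf E\,\pi(\mathcal G)\ge1-5\epsilon$.

Define
$$\mathcal S_l=\{i:\lambda_i\in I,\ |\log(\lambda_i/t(\lambda_i))-\log\mu_l|\le2q_0/\sqrt N\}.$$
By (11), $\lambda_i\in\mathcal G$ implies $i\in\mathcal S_l$.

We have $\partial\lambda_i/\partial\mu_l=\langle U_i,z_l\rangle^2$. Each $\lambda\in\mathcal G$ is an eigenvalue for exactly one $\mu_l\in[e^{-\ell},1]$, namely $\lambda/T(\lambda)$. Changing variables gives
$$\int_{e^{-\ell}}^1\sum_{i:\lambda_i\in\mathcal G}\langle U_i,z_l\rangle^2\frac{d\mu_l}{\ell\mu_l}=\int_{\mathcal G}T\,d\pi\ge(1-2\epsilon)N\pi(\mathcal G).$$
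Since $\mathbf E|z_l|^2=N$, the expected mass outside $\mathcal S_l$ is at most $7\epsilon N=N/16$.

*Step 3: the size of $\mathcal S_l$.* The function $\lambda/t(\lambda)$ increases on $I$, so $\mathcal S_l$ indexes the eigenvalues in an interval. By interlacing, $|\mathcal S_l|$ exceeds the number of $\lambda_i'$ in that interval by at most one. Each positive $\lambda_i'$ lies there with probability at most $4q_0/(\ell\sqrt N)$ over $\mu_l$. Hence $\mathbf E|\mathcal S_l|\le1+4q_0=:q$. ∎

To finish the proof of Theorem 1(b), take
$$\alpha^2=16q,\qquad p=\tfrac14e^{-2\alpha^2},\qquad \ell=L/4,\qquad d=\lfloor c_0L\sqrt N\rfloor,$$
where $c_0=\min\{\epsilon,\ b/\alpha^2,\ 1/(4b)\}$. Lemma 7 applies. Every instance in the prior lies in $\mathcal P(b,L)$, because
$$\beta^\top\Sigma\beta\le d\alpha^2/N\le b,\qquad \operatorname{tr}\Sigma\,|\beta|^2\le dbe^{L/4}\le(L/4)e^{3L/4}\le e^L.$$

By (10) and Lemma 7, $\mathbf E\,R_{\rm lin}\le pd\alpha^2/(4N)$. Together with (9), this shows that every rule has
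$$\mathbf E(R-R_{\rm lin})\ge\frac{pd\alpha^2}{4N}\ge\frac{cL}{\sqrt N}.\qquad∎$$
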